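\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\title{Isotropic coatings invisible in all directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study complete invisibility in geometrical optics. Given two concentric balls in $\R^d$, $d\ge2$, we construct an isotropic refractive index, equal to $1$ outside the larger ball, such that almost every ray of every direction avoids the smaller ball and leaves along its original line. The index is continuous, piecewise smooth, bounded, and nowhere less than $1$. The coating has finitely many pieces, and all rays that cross it are delayed by the same time. No index of class $C^1$ has these properties.
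\end{abstract}

\section{Introduction}

Light can be led around an object either by reflection or by refraction. The first possibility belongs to the theory of billiards. Mirror bodies invisible in one direction were found in \cite{AP}. Plakhov \cite{Pl} proved that a disc can be hidden from any finite set of directions making angles commensurable with $\pi$, by infinitely many mirrors placed in an arbitrarily thin ring around it. Complete invisibility is out of reach for mirrors: no mirror body is invisible in all directions \cite{PR}. We show that it can be achieved by refraction, with an isotropic coating whose index neither vanishes nor blows up and in which light is never faster than in vacuum.

By a \emph{medium} we mean a continuous positive function $n$ on $\R^d$ that is constant outside a compact set and piecewise smooth in the following sense. Near each point, $n$ is either $C^\infty$, or $C^\infty$ up to the boundary on both sides of a sphere or a hyperplane, called an interface. In particular, $n$ is Lipschitz. A \emph{ray} is a $C^1$ curve that satisfies
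\[
\ddot x=\tfrac12\nabla (n^2),\qquad |\dot x|=n
\]
where $n$ is smooth, and crosses the interfaces transversally where it is not. Rays are geodesics of the metric $n^2|dx|^2$. They are determined by their initial data and can be reversed. As curves, they do not change when $n$ is multiplied by a constant.

Let $n=1$ near infinity. A ray is \emph{invisible} if it begins and ends with half-lines of the same oriented line. Its \emph{delay} is the optical length $\int n\,|dx|$ between two distant points of these half-lines, minus the distance between the points.

The closest earlier constructions known to us are the following.

\begin{itemize}
\item The cloaks obtained by a change of variables \cite{GLU,PSS} are anisotropic and degenerate at the hidden region.

\item Leonhardt's conformal cloak \cite{Le} is isotropic and works in all directions. It is two-dimensional and its index takes the value $0$; the same is true of \cite{CLT}. An extension to three dimensions is proposed as a problem in \cite{Le}. The isotropic three-dimensional device of \cite{ULS} works only in a narrow range of directions.

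\item The cloak of Leonhardt and Tyc \cite{LT} has no singularities. That of Perczel, Tyc and Leonhardt \cite{PTL} has, in addition, no superluminal regions. Both are anisotropic.

\item The invisible sphere (see \cite{HHL,PTL}) is isotropic and has $n\ge1$, but $n$ is infinite at its centre and it hides no region. Wen \cite{We} asks whether an invisible lens without singularities exists, and shows that in the plane there is no smooth one.
\end{itemize}

As far as we know, no isotropic cloak for all directions with index bounded away from $0$ and $\infty$ has been constructed, in any dimension. Our main result is the following.

\begin{theorem}\label{t1}
Let $D_1\subset D_2$ be two different concentric closed balls in $\R^d$, $d\ge2$. There is a medium $n\ge1$, equal to $1$ outside $D_2$, with these properties.
\begin{enumerate}
\item[(a)] For every line outside an exceptional set, the ray coming along this line is invisible and does not meet $D_1$.
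\item[(b)] The exceptional set is contained in a finite union of hypersurfaces in the space of lines. It has measure zero among the lines of any fixed direction, and among the lines through any fixed point outside $D_2$.
\item[(c)] All the rays in (a) that enter $D_2$ have the same delay.
\end{enumerate}
\end{theorem}

Thus whatever is put in $D_1$ is invisible in every direction and from every exterior point, in the sense of \cite{Pl}. In geometric terms, the Euclidean ball is not scattering rigid among Lipschitz conformal metrics. The regularity cannot be raised: a medium of class $C^1$ is automatically $C^{1,1}$, and a standard argument, recalled at the end of the paper, gives the following.

\begin{proposition}
Let $n\ge1$ be a $C^{1,1}$ function equal to $1$ outside a ball. If almost every incoming ray is invisible, then $n\equiv1$.
\end{proposition}

Theorem \ref{t1} concerns rays only, so it does not conflict with uniqueness in inverse scattering of waves \cite{Na}. We do not estimate $\max n$, which is very large in our construction.

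\section{Reduction of Theorem \ref{t1} and outline of the proof}

All lines are oriented, and $\bar\ell$ denotes the line $\ell$ reversed. Given a point $c$, a line is described by its unit direction $v$ and the vector $y$ from $c$ to its nearest point. Put $L=|y|$. Let $\Phi$ be a smooth odd function defined near $0$. The \emph{twist} about $c$ with \emph{deflection} $\Phi$ is the smooth map
\[
W(v,y)=\Big(v\cos\Phi(L)-\frac yL\sin\Phi(L),\ \ y\cos\Phi(L)+Lv\sin\Phi(L)\Big).
\]
It rotates a line about $c$ through the angle $\Phi(L)$, in the sense in which the line goes around $c$, and it fixes the lines through $c$. Its inverse has deflection $-\Phi$, and $W(\overline{W\ell})=\bar\ell$.

Suppose a ray runs from a line $(v,y)$ in a region where $n=n_0$ to a line $(v',y')$ in a region where $n=n_1$, both lines being referred to the origin $O$. Its \emph{eikonal} $S$ is the optical length from $y$ to $y'$. Here the straight end parts are prolonged or shortened as necessary, and their lengths are counted with sign. Eikonals add along a ray, and the eikonal of an invisible ray is its delay. In a smooth family of rays the first variation formula reads
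\begin{equation}\label{var}
dS=n_1\,v'\cdot dy'-n_0\,v\cdot dy .
\end{equation}
In particular, if a connected family of lines is transformed by a similarity $g$ of ratio $n_0/n_1$, then
\begin{equation}\label{sim}
S=\mathrm{const}-n_1\,v'\cdot g(O).
\end{equation}

Theorem \ref{t1} will be derived from the following statement about nearly radial rays. We call the medium in it a \emph{relay}.

\begin{theorem}\label{t2}
Let $0<\eta<1/4$ and $s=1-\eta$, and let $T$ be a twist about $O$. There are a medium $n$, a number $b>0$, a map $h(x)=O'+x/\nu$ with $\nu>1$, and finitely many spheres, with the following properties.
\begin{enumerate}
\item[(a)] The ball $D'=h(\{|x|\le s\})$ lies in $\{1-2\eta<|x|<1\}$. We have $n=\nu$ on $D'$ and $n=1$ for $|x|\ge1$.
\item[(b)] Let $\LL$ be the set of lines at distance less than $b$ from $O$. Let $\ell\in\LL$, and let neither $\ell$ nor $T\ell$ be tangent to one of the spheres. Then the ray entering the unit ball along $\ell$ reaches $D'$ for the first time along the line $h(T\ell)$. Until then it stays in $\{1-2\eta<|x|\le1\}$.
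\item[(c)] The eikonal of this part of the ray is the restriction of a smooth function on $\LL$.
\end{enumerate}
\end{theorem}

The relay is used as follows. A thin layer at the surface of $D_2$, in which the index rises steeply, makes all incident rays nearly radial. The relay hands them over to $D'$. There a second steep layer and a central lens imitate the passage through an empty ball, after which the rays go out through the relay. In both layers a ray advances by a positive angle around the centre, and the twist $T$ serves to take this angle back.

To build the relay, we cut the nearly radial rays into finitely many narrow flows by means of lenses with a sharp rim. As in \cite{Pl}, each flow is compressed, carried to another place, and expanded again. A narrow flow can be twisted exactly. The difficulty is that $T$ does not preserve the cuts, so the twisted flows cannot simply be put side by side. We therefore cut each flow a second time, along the surfaces where the flows will finally be joined. The first cuts are then closed by a second system of the same kind, traversed backwards.

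Apart from the compression scheme of \cite{Pl}, we borrow Luneburg's design of radial lenses by Abel inversion \cite{Lu}, Mi\~nano's lens \cite{Mi}, and the idea of working inside a background of high index \cite{PTL}.

\section{Two lemmas on lenses and mirrors}

An \emph{element} is a medium equal to $1$ outside a compact set, its support. It \emph{realizes} a map $w$ on a set of lines if the ray coming along a line $\ell$ of this set leaves along $w(\ell)$. Elements can be moved by similarities, and elements with disjoint supports can be combined. After multiplication by a constant, an element can be inserted into any region of constant index.

In a radial medium put $\rho=rn(r)$. A ray lies in a plane through the centre and has constant angular momentum $L$. While $r$ is monotone, its polar angle advances by
\begin{equation}\label{angle}
\int\frac{L\,|dr|}{r\sqrt{\rho^2-L^2}} .
\end{equation}
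Let $\Psi(L)=L\psi(L^2)$, with $\psi$ continuous on $[0,1]$. For $0\le\rho\le1$ put $q=\sqrt{1-\rho^2}$ and
\begin{equation}\label{abel}
\omega=\frac1\pi\int_\rho^1\frac{\Psi(L)\,dL}{\sqrt{L^2-\rho^2}}
=\frac q\pi\int_0^1\psi(\rho^2+q^2t^2)\,dt,
\qquad r=\rho e^{-\omega},\quad n=e^{\omega}.
\end{equation}
Suppose that $\omega$ is a smooth function of $q\in[0,1]$ and that $r$ increases with $\rho$. Then \eqref{abel} defines a radial lens in the unit ball. By \eqref{angle}, a ray with $L<1$ sweeps inside it the angle
\begin{equation}\label{sweep}
2\arccos L-2L\int_L^1\frac{\omega'(\rho)\,d\rho}{\sqrt{\rho^2-L^2}}=2\arccos L+\Psi(L).
\end{equation}
The equality is Abel's inversion formula in the variable $\rho^2$. So the lens deflects the ray by $\Psi(L)$.

We shall use the following sufficient condition:
\begin{equation}\label{cond}
\omega\ \text{is smooth in }q\in[0,1]\quad\text{and}\quad d\omega/dq>0 .
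\end{equation}
Under \eqref{cond}, $r^2=(1-q^2)e^{-2\omega}$ has a strictly negative derivative in $q$ on $[0,1]$. Hence $n$ is a smooth function of $r^2\in[0,1]$, and $n\ge1$. Extended by $1$, it is an element.

\begin{lemma}\label{l1}
Let $W$ be a twist about $c$ with deflection $\Phi$. For all sufficiently small $\delta>0$ the following hold.
\begin{enumerate}
\item[(a)] There is a $C^\infty$ radial element in the ball of radius $2\delta$ about $c$ that realizes $W$ on the lines with $L\le\delta$. The elements obtained from $\Phi$ and $-\Phi$ realize mutually inverse maps on all lines.
\item[(b)] If $\Phi'(0)>0$, there is a radial element in the ball of radius $\delta$ about $c$ that realizes $W$ on all lines with $L<\delta$.
\end{enumerate}
\end{lemma}

We call these elements \emph{smooth} and \emph{sharp lenses}. A sharp lens twists the lines that meet its ball and does not affect the others.

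\begin{proof}
Rescale the ball to the unit one. In (a) take $\Psi(L)=\Phi(2\delta L)\chi(L^2)$, where $\chi$ is smooth, equals $1$ on $[0,1/4]$ and vanishes near $1$. Then $\omega=\frac1\pi\int_0^\infty\psi(\rho^2+t^2)\,dt$ is smooth in $\rho^2$, vanishes near $\rho=1$, and tends to $0$ in $C^1$ as $\delta\to0$. So $\rho\mapsto r$ is a diffeomorphism for small $\delta$. Replacing $\Phi$ by $-\Phi$ replaces $\Psi$ by $-\Psi$.

In (b) take $\Psi(L)=\Phi(\delta L)$. Then $\psi/\delta\to\Phi'(0)$ in $C^1[0,1]$. Hence $\delta^{-1}d\omega/dq\to\Phi'(0)/\pi$ uniformly, and \eqref{cond} holds for small $\delta$.
\end{proof}

Next we need two exact ways of turning a ray. Write $\sigma_c(x)=2c-x$.

\begin{lemma}\label{l2}
\begin{enumerate}
\item[(a)] Let a broken line turn at a point $p$ through an angle different from $0$ and $\pi$. In any ball about $p$ there is an element that realizes, on all lines close to the incoming one, the reflection in the hyperplane through $p$ that produces this turn.
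\item[(b)] Let a line $\lambda$ pass at distance $L\in(0,A)$ from $c$. Join the point where $\lambda$ leaves the ball $|x-c|\le A$ to the point where $\sigma_c\lambda$ enters it by a half-ellipse outside the ball, with semi-axes $A$ along $\lambda$ and $L$ across it. In any neighbourhood of this half-ellipse there is an element that realizes $\sigma_c$ on all lines close to $\lambda$.
\end{enumerate}
\end{lemma}

We call these elements \emph{mirrors} and \emph{U-turns}. Both are continuous media.

\begin{proof}
(a) Let the hyperplane be $z=1$, with $z$ increasing along the incoming line. Let $E_0\in(0,1)$ be the squared $z$-component of its direction. Take a smooth nondecreasing function $f$ on $[0,1]$ with $f(0)=0$, $f'(0)>0$, and $f=1$ on $[E_0/2,1]$. Put
\[
Z(V)=\frac1\pi\int_0^1\frac{f(Vt)\,dt}{\sqrt{t(1-t)}} .
\]
Then $Z$ is smooth, $Z(0)=0$ and $Z'>0$. Let $n^2=1-V(z)$, where $V=0$ for $z\le0$ and $V=Z^{-1}$ for $0\le z<Z(1)$.

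Along a ray, $E=\dot z^2+V$ and the tangential velocity are constant. By Abel's formula, the ray spends in $z>0$ the time
\[
2\int_0^E\frac{Z'(V)\,dV}{\sqrt{E-V}}=\frac{2f(E)}{\sqrt E}.
\]
For $E$ close to $E_0$ this equals $2/\sqrt E$, the time of free flight to $z=1$ and back. So the ray leaves along the reflected line. Now multiply $n-1$ by a cutoff function equal to $1$ near the curved part of the given ray, and shrink the resulting element towards $p$.

(b) Put $n=1$ in the ball and $n^2=2A/|x-c|-1$ for $A\le|x-c|<2A$. Outside the ball, the rays are Kepler ellipses with focus $c$ and major semi-axis $A$. The points of such an ellipse at distance $A$ from the focus are the ends of its minor axis. Hence a ray that leaves the ball along a line $\ell$ not passing through $c$ describes half an ellipse and returns along $\sigma_c\ell$. Cut off $n-1$ near the given half-ellipse.
\end{proof}

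\section{Constructing channels for narrow flows}

We first show that any isometric correction of a thin flow can be made in an arbitrarily small space.

\begin{lemma}\label{l3}
Let an isometry $g$ preserve an oriented line $\lambda$, and let $U$ be a ball centred on $\lambda$. There is an element in $U$ that realizes $g$ on all lines close to $\lambda$. If $g$ is the identity, the delay can be given any prescribed positive value.
\end{lemma}

\begin{proof}
We start with shifts along $\lambda$. Take a plane through $\lambda$ with coordinates $(x,z)$ in which $\lambda$ is the $z$-axis. Fix an integer $m\ge1$ and $t\in[-1,1]$, and put
\[
c_k=\Big(\frac{2k-1}m,\ (-1)^kt\Big),\qquad k=1,\dots,2m .
\]
Use U-turns with these centres and with $A=3$. The ray $\lambda$ runs alternately up and down along the legs $x=2k/m$, $k=0,\dots,2m$. The half-ellipses joining the legs are disjoint, meet the legs only at their ends, and lie in $|z|\le7$. Nearby lines are transformed by $\sigma_{c_{2m}}\cdots\sigma_{c_1}$, which is the translation by $(4,4mt)$.

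Two mirrors at $(4,8)$ and $(0,8)$ bring the ray back to $\lambda$ and add the translation by $(-4,-4)$. The result is the shift by $4mt-4$ along $\lambda$. This number can take any real value, while the size of the element is bounded independently of $m$ and $t$. After rescaling, every shift is therefore realized in every ball.

For $t=1/m$ we get the identity, and its delay tends to infinity with $m$. Shrinking the element gives all smaller positive delays.

Next, three mirrors can lead the ray along two sides of a small triangle with base on $\lambda$, and then along $\lambda$ again. They realize the reflection in the hyperplane through $\lambda$ orthogonal to the plane of the triangle, composed with a shift. Every $g$ is a product of at most $d-1$ such reflections and a shift. We put the corresponding elements in consecutive small balls on $\lambda$ and choose the shift last.
\end{proof}

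The next lemma passes from thin flows to flows of fixed aperture.

\begin{lemma}\label{l4}
There is an absolute constant $\alpha>0$ with the following property. Suppose that a ray passes once through a point $F$, along a line $\lambda$, and later once through a point $F'$, along a line $\lambda'$. Suppose that $n$ is constant near $F$ and near $F'$, and that all nearby rays are transformed by a similarity $g$ of ratio $n(F)/n(F')$, with $gF=F'$ and $g\lambda=\lambda'$.

Then two smooth lenses, arbitrarily close to $F$ and $F'$, can be inserted so that $g$ is realized on a neighbourhood of the set of lines through $F$ making an angle at most $\alpha$ with $\lambda$. The corresponding rays stay arbitrarily close to the given ray between $F$ and $F'$. The constant in \eqref{sim} is not changed by the insertion.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l1}(a) to $\Phi(L)=\arcsin L$ with a fixed small $\delta<1/4$, and take $\alpha<\arcsin\delta$. Centre the lens on $\lambda$ at distance $1$ after $F$. It turns a line through $F$ at an angle $\vartheta\le\alpha$ to $\lambda$ into a line parallel to $\lambda$ at distance $\sin\vartheta$.

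Shrink this lens towards $F$ by a small factor, and let $W$ be the map it realizes. The parallel lines are now so close to $\lambda$ that $g$ is realized on a neighbourhood of them. Just after $F'$ put the image under $g$ of the lens realizing $W^{-1}$. The total map is $(gW^{-1}g^{-1})\,g\,W=g$.

Extend the eikonal of $g$ to all lines by \eqref{sim}. The sum of the three eikonals is then defined on the connected space of all lines and satisfies \eqref{var} for the map $g$. It equals the eikonal of $g$ on the lines that miss the lenses, and therefore on all lines.
\end{proof}

The resulting system is called a \emph{channel} from $F$ to $F'$. It takes in a flow converging to $F$ and emits the similar flow diverging from $F'$.

\section{Constructing collectors and benches}

Fix $\eta$ and $T$ as in Theorem \ref{t2}. The number $b$ will be chosen last. A \emph{flow} is a set of lines that, as $b\to0$, lies in ever smaller neighbourhoods of a compact set of lines through one point, its \emph{focus}.

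To check that a flow misses an element, it suffices by compactness to check this for the limiting lines. The only exceptions are the sharp lenses, for which we always treat both possibilities, a hit and a miss. A \emph{terminal} is a focus at which a flow begins or ends, and which has a neighbourhood free of elements and of other flows. Channels will be attached to terminals later.

\subsection*{A system of balls}

Take a maximal set of unit vectors $e_i$ with mutual angles greater than a small number $a_0$. Choose $a\in(a_0,2a_0)$ smaller than all these angles. Let $C_i$ be the closed spherical cap of radius $a$ about $e_i$. The interiors of the caps cover the unit sphere, and
\begin{equation}\label{net}
e_i\notin C_j\quad\text{for } i\ne j .
\end{equation}
The caps of radius $a/2$ about the $e_i$ are disjoint. So each $C_i$ meets fewer than $\kappa$ other caps, where $\kappa$ depends only on $d$. Colour the caps with the colours $1,\dots,\kappa$ so that caps of the same colour are disjoint.

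Put $\Delta=\eta/(2\kappa)$ and $r_k=s+(2k-1)\Delta$. The $k$th \emph{layer} is the shell $\big||x|-r_k\big|<\Delta$. If $C_i$ has colour $k$, let $B_i$ be the ball with centre $r_ke_i$ and radius $r_k\sin a$. It is seen from $O$ as the cap $C_i$. Let $W_i^\pm$ be the twists about its centre with deflections
\[
\Phi_k^\pm(L)=\arcsin\frac{2L}\Delta\pm\arcsin\frac L{r_k},
\]
and put $F_i^\pm=(r_k\pm\Delta/2)e_i$. Then $W_i^\pm$ takes the lines through $O$ with directions in $\pm C_i$ to lines through $F_i^\pm$.

The functions $\Phi_k^\pm$ do not depend on $a$ and have positive derivative at $0$. So for small $a$, Lemma \ref{l1} gives sharp lenses in $B_i$ realizing $W_i^\pm$, and smooth lenses realizing $(W_i^\pm)^{-1}$ on the lines that meet $B_i$. Also, for small $a$ the convex hull of $B_i\cup\{F_i^+,F_i^-\}$ lies in the $k$th layer and in the cone over $C_i$.

We call $\R^d$ with these balls and points the \emph{model space}.

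\subsection*{Collectors}

The \emph{inward collector} consists of the sharp lenses $W_i^-$ in all the balls $B_i$. For small $b$, the incoming half of every line $\ell\in\LL$ meets the interior of at least one ball, and meets at most one ball in each layer. Let $i(\ell)$ be the index of the first ball that it meets, and $j(\ell)$ that of the last.

Let $i=i(\ell)$. The ray coming along $\ell$ crosses $B_i$ and then runs along $W_i^-\ell$ towards $F_i^-$. It meets no other ball on the way, by the property of the convex hulls.

The point $F_i^-$ is a terminal. Indeed, the radial rays with directions in the interior of $-C_i$ are intercepted before they come near it. The flows focused by the other lenses stay in cones that, by \eqref{net}, do not contain it. Again by \eqref{net}, the radial segment from $F_i^-$ to the sphere $|x|=s$ meets no element and no other terminal.

The \emph{outward collector} consists of the sharp lenses $W_j^+$. For $m\in\LL$, the ray leaving the ball $|x|\le s$ along $\bar m$ arrives at the terminal $F_j^+$, $j=j(m)$, along $W_j^+\bar m$. The radial segment from $F_j^+$ to the unit sphere is unobstructed. The proofs are the same.

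\subsection*{Benches}

A channel emits a flow that is already diverging, whereas some of our lenses must stand before its focus. The following device overcomes this.

Take the two U-turns from the proof of Lemma \ref{l3} with $m=1$, $t=0$. They carry all lines close to the first leg, by isometries, to the second and third legs. The rays stay in a thin tube around the axial ray. Dilate this picture by a large factor. Put a copy of the model space on the first leg, with $O$ at $z=0$ and a chosen line through $O$ along the leg. Transfer the copy to the other two legs by the same isometries.

Decrease $\alpha$ once and for all, if necessary. For a large dilation, the three copies of the unit ball lie in the tube, away from the U-turns. Every line that meets the unit ball and makes an angle less than $\alpha$ with the chosen line is carried through the three copies in turn, and has the same position in each.

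A \emph{bench} is this system with one lens in the second copy. A flow starts at its focus in the first copy. We use benches of two kinds.

\begin{itemize}
\item A \emph{twisting bench} has a smooth lens realizing $T^{\pm1}$ or $(W_j^\pm)^{-1}$. In the first case the flow has focus $O$, and in the second it has focus $F_j^\pm$. The twisted flow ends at the terminal $O$ of the third copy.

\item A \emph{cutting bench} has the sharp lens $W_j^\pm$ in $B_j$, and the flow has focus $O$. The lines that hit $B_j$ are twisted and end at $F_j^\pm$ in the second copy. The other lines are unchanged and end at $O$ in the third copy. The limiting lines of this second part have directions outside the interior of $\pm C_j$. So they stay away from $F_j^\pm$, which is therefore a terminal.
\end{itemize}

Each flow below has its limiting directions within $Ca$ of some vector $\pm e_i$, which we use as its axis. Here $C$ does not depend on $a$. We fix $a$ so small that the preceding requirements hold, that $Ca<\alpha$, and that the lenses for $W_j^\pm$ and their inverses have radii less than $\Delta/4$.

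\section{Constructing the relay}

We now prove Theorem \ref{t2}. Its exceptional spheres are the $\partial B_i$. We disregard the lines $\ell$ for which $\ell$ or $T\ell$ is tangent to one of them, and divide the rest of $\LL$ into the sets
\[
E_{ij}=\{\ell\in\LL:\ i(\ell)=i,\ \ j(T\ell)=j\}.
\]
Since $T$ fixes the lines through $O$, for small $b$ the set $E_{ij}$ is empty unless $C_i\cap C_j\neq\emptyset$. Only pairs with $C_i\cap C_j\ne\emptyset$ are used below.

\subsection*{The scheme}

Each collector and each bench carries copies of the model space. Assume for the moment that any two prescribed terminals can be joined by a channel realizing the similarity that identifies their copies. Then all lines can be described in the model space. We build two networks.

The \emph{first network} starts with the inward collector, placed in the original space. The ray $\ell$ with $i(\ell)=i$ arrives at $F_i^-$ along $W_i^-\ell$. For each $i$, continue from $F_i^-$ as follows.
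\begin{enumerate}
\item Pass through twisting benches with $(W_i^-)^{-1}$ and $T$. The line becomes $T\ell$.
\item Pass through a chain of cutting benches with the lenses $W_j^-$, for all $j$ with $C_j\cap C_i\ne\emptyset$, ordered from the innermost layer to the outermost. The lines that miss $B_j$ go on to the next bench of the chain.
\item Send the lines that hit $B_j$ through a twisting bench with $(W_j^-)^{-1}$. Call its final terminal $X_{ij}$.
\end{enumerate}
The first ball hit in step 2 is $B_{j(T\ell)}$. So the rays arriving at $X_{ij}$ are exactly those with $\ell\in E_{ij}$, and they arrive along $T\ell$.

The \emph{second network} starts with a copy of the outward collector. Send into it the rays leaving the ball $|x|\le s$ along the lines $\overline{T\ell}$, $\ell\in\LL$. Those with $j(T\ell)=j$ arrive at $F_j^+$. For each $j$, continue as follows.
\begin{enumerate}
\item Pass through twisting benches with $(W_j^+)^{-1}$ and $T$. The line becomes $T(\overline{T\ell})=\bar\ell$.
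\item Pass through a chain of cutting benches with the lenses $W_i^+$, for all $i$ with $C_i\cap C_j\ne\emptyset$, ordered from the outermost layer to the innermost.
\item Send the lines that hit $B_i$ through twisting benches with $(W_i^+)^{-1}$ and $T^{-1}$. Call the final terminal $Y_{ij}$.
\end{enumerate}
The first ball hit in step 2 is now $B_{i(\ell)}$. So the rays arriving at $Y_{ij}$ are again exactly those with $\ell\in E_{ij}$, and they arrive along $\overline{T\ell}$.

Finally, join $X_{ij}$ to $Y_{ij}$ by a channel, for each pair $(i,j)$. A ray with $\ell\in E_{ij}$ passes through the first network and leaves $Y_{ij}$ along $T\ell$. It is then the reverse of a ray of the second network. It retraces that ray and enters the inner ball of the outward collector along $T\ell$.

It remains to find room for all this, to draw the channels, and to adjust the eikonals.

\subsection*{Making room}

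The flows of the inward collector end before reaching the shell $\Sigma=\{1-2\eta<|x|<s\}$. Take a closed ball $K\subset\Sigma$ with centre $O_*$, and a smaller concentric ball $K_0$.

In an auxiliary space, arrange all the benches and the outward collector far from each other. Shrink the arrangement by a factor $\nu$ so large that it fits into an open half of $K_0$, and multiply its index by $\nu$. In the rest of $K_0$ put $n=\nu$. In $K\setminus K_0$ let $n$ be a smooth radial function passing from $\nu$ to $1$. The similarity that places the outward collector can be taken in the form $h(x)=O'+x/\nu$.

Consider a ray that enters $K$ at a small distance $L$ from $O_*$. In $K_0$ it runs at distance $L/\nu$ from $O_*$, in the same plane through $O_*$. By \eqref{angle}, its direction has been rotated through a smooth odd function of $L$. So its line has undergone a homothety of ratio $1/\nu$ followed by a twist about $O_*$. Put at $O_*$ a small smooth lens realizing the inverse twist. Then the nearly radial rays that enter $K$ and pass the centre are transformed exactly by the homothety.

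\subsection*{Drawing the channels}

For each required channel we draw a broken line that leaves the initial terminal along the axis of its flow and arrives at the final terminal along the corresponding axis.

Remove from $K_0$ the tubes of the benches, the unit ball of the outward collector, and the central lens. The remaining \emph{free region} is connected and is visited by no flow of a bench or collector. All terminals can be reached from it, as follows.

\begin{itemize}
\item At a terminal of a bench, follow the axis for a short distance on the side not occupied by the flow. Then turn, and cross the tube at right angles. The vertex is visited by no flow of the bench, and the segments meet no element.
\item From a terminal of the outward collector, follow the unobstructed radial segment.
\item From a terminal of the inward collector, follow the unobstructed radial segment into $\Sigma$ and continue in the connected set $\Sigma\setminus K$. Then enter $K$ along a radius of its empty half, and go through $O_*$ a little beyond the central lens. Use different radii for different terminals.
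\end{itemize}

Complete the broken lines in the free region. They may cross each other, and they may cross flows, since rays do not interact. By a small perturbation we ensure that no vertex lies on a segment other than the two that meet there, and that all turning angles differ from $0$ and $\pi$.

At each vertex put a mirror so small that it meets no other element, broken line or flow. The rays close to a broken line are now transformed by a similarity $g_0$ that takes the initial axis to the final one. The required similarity $g$ does the same and has the same ratio, $1$ or $1/\nu$. So $g_0^{-1}g$ is an isometry preserving the initial axis. By Lemma \ref{l3}, one more small element on the broken line, in the free region, replaces $g_0$ by $g$.

Lemma \ref{l4} turns each broken line into a channel. We take its two lenses, and the neighbourhood in which its rays run, so small that they interfere with nothing else. There are finitely many elements and flows, so for sufficiently small $b$ every ray follows the scheme. This proves (a) and (b) of Theorem \ref{t2}.

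\subsection*{Adjusting the eikonals}

A ray with $\ell\in E_{ij}$ undergoes a fixed sequence of twists and similarities. The eikonal of each of them extends smoothly, with \eqref{var} preserved, beyond the lines on which it is used. For similarities this follows from \eqref{sim}. For a sharp lens it holds because, by \eqref{var}, its eikonal differs by a constant from that of a larger smooth lens realizing the same twist.

Hence the composite map and the total eikonal extend to a connected neighbourhood of the lines through $O$ with directions in $-(C_i\cap C_j)$. For small $b$ this neighbourhood contains $E_{ij}$. On it the composite map is still $hT$, since the other twists cancel in pairs.

Let $S_0$ be a smooth function on $\LL$ satisfying \eqref{var} for the map $hT$. One is provided by Lemma \ref{l1}(a) and \eqref{sim}. Then the eikonal on $E_{ij}$ equals $S_0+\tau_{ij}$, with a constant $\tau_{ij}$.

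By the last assertion of Lemma \ref{l4}, the constants $\tau_{ij}$ do not depend on the size of the lenses at the ends of the channels. So before choosing these lenses we can put on the broken line from $X_{ij}$ to $Y_{ij}$ an element from Lemma \ref{l3} that realizes the identity, with delay $1+\max\tau_{kl}-\tau_{ij}$. This makes all the constants equal and proves (c). Theorem \ref{t2} is proved. \qed

\section{Constructing the coating}

\begin{proof}[Proof of Theorem \ref{t1}]
Apply Theorem \ref{t2} with a small $\eta$ and with the twist $T$ whose deflection is
\[
\Phi(L)=\arcsin L-\arcsin(L/s)-L .
\]
Measure polar angles about $O$ at the unit sphere and about $O'$ at $\partial D'$. Between the spheres of radii $1$ and $s$, a line at distance $L$ from $O$ advances by the angle $\arcsin(L/s)-\arcsin L$. So the relay preserves the angular momentum and the oriented plane of motion, and advances the polar angle by $-L$. By reversibility, it does the same to the rays going from $D'$ to the unit sphere.

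Fix $P$ so large that $1/P<b$, $Ps>1$, and $Pn\ge1$ everywhere in the relay. For a small $\ve>0$ put
\[
R=P^\ve,\qquad N=RP,\qquad r'=s/\nu,\qquad r''=r'(Ps)^{-\ve}.
\]
Thus $r'$ is the radius of $D'$. Define the index as follows. As before, $\rho=rn$, where $r$ is the distance from $O$ in the first item and from $O'$ in the last two.

\begin{itemize}
\item For $r\ge R$ put $n=1$. For $1\le r\le R$ put $\rho=R(R/r)^{1/\ve}$.
\item In the unit ball, outside $D'$, take $N$ times the index of the relay.
\item For $r''\le r\le r'$ put $\rho=Ns\,(r/r')^{1/\ve}$. Then $\rho=R$ at $r=r''$.
\item For $r\le r''$ take the lens \eqref{abel}, scaled to radius $r''$ and multiplied by $R/r''$, with
\[
\Psi(u)=\frac{2u}P+2\ve\Big(\arcsin\frac uP+\arcsin\frac u{Ps}-2\arcsin u\Big).
\]
\end{itemize}

We check that the last lens exists. In \eqref{abel}, the term $2u/P$ contributes $2q/(\pi P)$ to $\omega$. The functions $\arcsin(u/P)$ and $\arcsin(u/(Ps))$ give smooth functions of $q\in[0,1]$. The function $\arcsin u$ gives $\frac12\log(1+q)$; this is Luneburg's lens $n^2=2-r^2$. Therefore
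\[
\omega=\frac{2q}{\pi P}+\ve\,\omega_1(q),
\]
where $\omega_1$ is smooth on $[0,1]$ and independent of $\ve$. So \eqref{cond} holds for small $\ve$.

The four pieces agree on their common boundaries, and $n\ge1$ in each of them. Thus $n$ is a medium.

Let a ray come along a line $\ell_0$ at distance $Ru$ from $O$, where $0\le u<1$. Its angular momentum is $Ru$. In the two steep shells $\rho\ge R$, so the ray crosses them without turning back. By \eqref{angle}, with $|dr|/r=\ve|d\rho|/\rho$, it advances in them by
\[
\ve\Big(\arcsin u-\arcsin\frac uP\Big)\qquad\text{and}\qquad
\ve\Big(\arcsin u-\arcsin\frac u{Ps}\Big).
\]
It enters the relay at distance $Ru/N=u/P<b$ from $O$, and advances there by $-u/P$. Each of these three angles occurs twice, once on the way in and once on the way out. By the choice of $\Psi$, their total is $-\Psi(u)$. By \eqref{sweep}, the central lens adds $2\arccos u+\Psi(u)$.

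The ray therefore leaves the ball of radius $R$ after advancing by exactly $2\arccos u$, in the original plane and with the original angular momentum. This is what the straight line $\ell_0$ does, so the ray is invisible. It does not meet the ball $|x|\le1-2\eta$. The ratio $R/(1-2\eta)$ is arbitrarily close to $1$ when $\eta$ and then $\ve$ are small. Scaling the ball of radius $R$ onto $D_2$ gives (a).

We turn to the exceptional lines. Let $\Theta(\ell_0)$ be the line along which the ray enters the relay. The computation above shows that the outgoing passage is the reverse of the passage that starts along $\Theta(\bar\ell_0)$. So, apart from the lines tangent to $|x|=R$, a line $\ell_0$ can be exceptional only if one of
\[
\Theta(\ell_0),\quad T\Theta(\ell_0),\quad \Theta(\bar\ell_0),\quad T\Theta(\bar\ell_0)
\]
is tangent to some $\partial B_i$. These four maps are real analytic diffeomorphisms onto their images. Hence the exceptional lines lie in finitely many hypersurfaces.

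Consider the lines with $u<1$ that have a fixed direction, or that pass through a fixed exterior point towards the ball (or away from it). They form a connected analytic family. To prove (b), it suffices to show that none of the four maps sends the whole family to lines tangent to $\partial B_i$.

Restrict to a plane containing the centre $c$ of $B_i$ and the line of the family through $O$. Take this line as the first coordinate axis, write $c=(c_1,c_2)$, and let $u\in(-1,1)$ be signed. Up to orientation, the image line has signed distance $u/P$ from $O$ and an inclination $\theta(u)$ that is odd in $u$. With a suitable choice of signs, its signed distance from $c$ is
\[
\big(u/P+c_1\sin\theta(u)\big)-c_2\cos\theta(u).
\]
Suppose that this is a nonzero constant. The odd part vanishes, so $\theta$ is not constant. The even part is constant, so $c_2=0$. Then the constant is zero, a contradiction. This proves (b).

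Finally, by Theorem \ref{t2}(c), the delay is the restriction of a smooth function on the connected set of lines with $u<1$. By \eqref{var}, its differential vanishes on the dense open set of non-exceptional lines. So the delay is constant, which proves (c).
\end{proof}

\begin{proof}[Proof of the Proposition]
For $n\in C^{1,1}$ the equation of rays has a Lipschitz right-hand side. So rays are unique and depend on their initial data in a locally Lipschitz way, and \eqref{var} remains valid.

The incoming lines whose rays escape to infinity form an open set, on which the outgoing line depends continuously on the incoming one. Hence all these rays are invisible, and by \eqref{var} their delay is locally constant. The set of lines with zero delay is thus open, and it contains the lines that miss the ball. It is also closed, because inside the ball such rays are no longer than its diameter.

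The space of lines is connected, so all rays have zero delay. Since $n\ge1$, every ray is a straight line along which $n=1$.
\end{proof}

\end{document}
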